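\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\HTP}{\operatorname{HTP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{notation}[theorem]{Notation}

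\begin{document}

\title[As Hard as One Likes]{As Hard as One Likes: Hilbert's Tenth Problem\\
for Subrings of the Algebraic Integers\\ and Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's Tenth Problem for a ring $R$ is the union of the problems
$\HTP_n(R)$ in which the number of unknowns is at most $n$. We determine all
sequences of Turing degrees that these problems can have for a computably
presentable ring, and show that each of them occurs for a ring of algebraic
integers. Allowing systems with algebraic coefficients, we obtain the
corresponding classification for arbitrary subrings of $\Qbar$.

In particular, for every $n\geq 1$ there is a computable ring of algebraic
integers over which solvability is decidable in $n$ unknowns and undecidable
in $n+1$. There is also one over which Hilbert's Tenth Problem is as hard as
the Halting Problem, although it is decidable in each fixed number of
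unknowns. Finally, every computably enumerable degree is the degree of
Hilbert's Tenth Problem for a computable subfield of $\Qbar$ and for its ring
of integers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hilbert's Tenth Problem for a commutative ring $R$ is the problem of
recognizing the polynomials with integer coefficients that have a zero in $R$.
For $R=\Z$ it is Turing equivalent to the Halting Problem, by the theorem of
Davis, Putnam, Robinson and Matiyasevich \cite{DPR, Mat}. That theorem also
produces a universal equation, so the whole difficulty is already present in a
fixed number of unknowns. There are thus two ways to measure how hard the
problem is for a given ring: by its Turing degree, and by the number of
unknowns at which the difficulty appears. The following definition records
both.

\begin{definition}
For $n\geq 1$, let $\HTP_n(R)$ be the set of $f\in\Z[x_1,\ldots,x_n]$ with a
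zero in $R^n$, and let $\HTP(R)$ be the disjoint union of these sets. If $R$
is a subring of $\Qbar$, let $\HTP^*_n(R)$ be the set of finite systems of
polynomials in $\Qbar[x_1,\ldots,x_n]$ with a common zero in $R^n$, and let
$\HTP^*(R)$ be their disjoint union.
\end{definition}

Eisentr\"ager, Miller, Park and Shlapentokh \cite{EMPS} studied the degree of
$\HTP(R)$ for subrings of $\Q$, with an eye to the possibility that $\HTP(\Q)$
might be undecidable and yet easier than $\HTP(\Z)$. One of their results is
the following.

\begin{theorem*}[{\cite[Theorem 4.1]{EMPS}}]
Each computably enumerable degree that computes $\HTP(\Q)$ is the degree of
$\HTP(R)$ for some computably presentable subring $R$ of $\Q$.
\end{theorem*}

According to recent preprints, there is only one such degree. OpenAI \cite{OAI}
has shown that $\HTP(\Q)$ is undecidable, and Bhargava and Burungale have
shown that $\Z$ is diophantine over $\Q$ \cite{BB1} and, using an announced
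proof of the $abc$ conjecture, over every number field \cite{BB2}. It follows
that every computably presentable subring $R$ of $\Q$ behaves like $\Z$: for
some $n$, the set $\HTP_n(R)$ is equivalent to the Halting Problem. Sun has
shown that one can take $n=9$ for $\Z$ \cite{Sun1} and $n=27$ for $\Q$
\cite{Sun2}; see \cite{FH} for a related bound on the number of quantifiers.
None of these results is used in our proofs.

At the other extreme stands the ring $\Zbar$ of all algebraic integers, for
which Rumely \cite{Rum}, building on work of Cantor and Roquette \cite{CR},
proved that Hilbert's Tenth Problem is decidable. We ask what can happen
between $\Z$ and $\Zbar$. The first result shows that the only restrictions are
the ones which hold for trivial reasons.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $B_1,B_2,\ldots$ be sets of natural numbers that are uniformly computably
enumerable in $B_1$. There is a subring $R$ of $\Zbar$, with fraction field
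$\Qbar$, such that
\[
\HTP_n(R)\equiv_T\HTP_n^*(R)\equiv_T B_1\oplus\cdots\oplus B_n
\]
uniformly in $n$. If the sets $B_n$ are uniformly computably enumerable, then
$R$ can be taken to be computably presentable.
\end{theorem*}

This yields a complete list of the possible sequences of degrees
(Corollary~\ref{cor:classification}). For example, given any computably
presentable commutative ring $R_0$, there is a ring $R$ of algebraic integers
with $\HTP_n(R)\equiv_T\HTP_n(R_0)$ for all $n$. Two special cases show how far
rings of algebraic integers can be from the pattern set by $\Z$. We call a
subring of $\Qbar$ \emph{computable} if membership in it is decidable.

\begin{theorem*}[Corollary \ref{cor:threshold}]
For every $n\geq1$ and every computably enumerable degree $\mathbf d$, there is
a computable subring $R$ of $\Zbar$ such that $\HTP^*_n(R)$ is decidable, while
$\HTP_{n+1}(R)$ and $\HTP(R)$ have degree $\mathbf d$.
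\end{theorem*}

\begin{theorem*}[Corollary \ref{cor:nomodel}]
There is a computable subring $R$ of $\Zbar$ such that $\HTP(R)$ is Turing
equivalent to the Halting Problem, while $\HTP_n^*(R)$ is decidable for every
$n$. This ring admits no diophantine model of $\Z$.
\end{theorem*}

Our rings are obtained by shrinking $\Zbar$ at one place above each of a
sequence of primes, in the way that one forms a non-maximal order. Each place
stores one bit of information. The main point, proved in \S\ref{sec:local}, is
that the local ring can be enlarged so that one fixed equation in $n$ unknowns
acquires a solution, while any given finite list of unsolvable systems in fewer
unknowns remains unsolvable. In \S\ref{sec:construction} we combine infinitely
many such local rings without losing the local-global principle, and in
\S\ref{sec:degrees} we compute the degrees.

The last result concerns fields.

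\begin{theorem*}[Theorem \ref{thm:fields}]
For every computably enumerable set $B$ there is a computable subfield $K$ of
$\Qbar$ such that $\HTP(K)\equiv_T\HTP(\calO_K)\equiv_T B$. The same
equivalences hold in any fixed number $n\geq2$ of unknowns.
\end{theorem*}

Several ingredients come from earlier work. The plan of settling one equation
at a time while protecting finitely many earlier decisions follows \cite{EMPS}.
The arithmetic input is Moret-Bailly's form \cite{MB} of Rumely's theorem. The
use of dimension to bound the number of existential quantifiers from below is
in the spirit of Daans, Dittmann and Fehm \cite{DDF}. Building an algebraic
field by adjoining points in linearly disjoint extensions is a standard method
of field arithmetic \cite{FJ, JS}, and other fields with unexpected
existential theories were constructed by Dittmann \cite{Dit}.

These results stop short of the question one would most like to answer. We do
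not find the least number of unknowns for which the problem is undecidable over
$\Z$ or $\Q$. The rings in Theorem~\ref{thm:main} are made for the purpose, and
the proof depends on their not being integrally closed.

\section{Some facts from computability theory and arithmetic}
\label{sec:facts}

We use the terminology of \cite{Soare}, and abbreviate ``computably
enumerable'' to ``c.e.'' A sequence $B_1,B_2,\ldots$ is \emph{uniformly c.e.\
in} a set $C$ if the disjoint union $\bigoplus_n B_n=\{(n,e):e\in B_n\}$ can be
enumerated with an oracle for $C$.

Fix a computable presentation of $\Qbar$. Then $\Zbar$ is a computable subring,
and every c.e.\ subring of $\Qbar$ is computably presentable. A \emph{variety}
will mean a nonempty irreducible closed subset of some affine space $\Aff^m$
over $\Qbar$, with $m\geq1$. For a closed set $X\subseteq\Aff^m$ and a ring
$R\subseteq\Qbar$ we write $X(R)=X\cap R^m$. Irreducible components, singular
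loci and minimal fields of definition can be computed by the usual algorithms.

\begin{notation}
Fix a computable list $X_0,X_1,X_2,\ldots$ of all varieties, with
$X_j\subseteq\Aff^{m_j}$. It includes the one-point varieties
$\{x\}\subset\Aff^1$. From a system in $m$ unknowns we can compute indices of
the irreducible components of its zero set in $\Aff^m$.
\end{notation}

Given a prime $p$, we can compute a valuation $v\colon\Qbar^\times\to\Q$ with
$v(p)=1$, by choosing compatible primes above $p$ in a tower of number fields
with union $\Qbar$. We write $\calO_v$ for its valuation ring and $\mm_v$ for
the maximal ideal. The residue field is $\Fbar_p$, and $\bar y$ denotes the
residue of $y\in\calO_v$. We need the following classical results.

\begin{theorem}
\label{thm:classical}
$\left.\right.$
\begin{enumerate}
\item \textup{(A.~Robinson \cite{Rob})} The theory of algebraically closed,
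nontrivially valued fields has effective quantifier elimination. In particular,
$(\Qbar,v)$ is existentially closed in every valued field extension, and for
$v$ as above the truth in $(\Qbar,v)$ of a sentence with parameters is
decidable, uniformly in $p$.
\item \textup{(Rumely \cite{Rum}; see also \cite{vdD})} It is decidable whether
$X_j(\Zbar)\neq\emptyset$.
\item \textup{(Ax--Kochen \cite{AK}, Ershov \cite{Ersh})} The theory of $\Q_p$
as a valued field is decidable, uniformly in $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}}]
\label{thm:MB}
Let $X$ be a variety of positive dimension defined over a number field $L$. Let
$\Sigma\subseteq S$ be finite sets of finite places of $L$, and suppose that
some point of $X(\Qbar)$ is integral at all finite places not above $S$. For
each $w\in\Sigma$ let $\Omega_w$ be a nonempty open set of smooth points of
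$X(L_w)$. Then there is a point $x\in X(\Qbar)$, integral at all finite places
not above $S$, such that each $w\in\Sigma$ splits completely in $L(x)$ and each
$L$-embedding $L(x)\to L_w$ takes $x$ into $\Omega_w$.
\end{theorem}

To obtain this form, apply the cited theorem to the closure of $X$ in affine
space over the $S$-integers of $L$. The given point shows that the closure
surjects onto the base. The data are incomplete in the sense of \cite{MB},
since nothing is required at the archimedean places.

\begin{corollary}
\label{cor:LGP}
Let $v_1,\ldots,v_r$ be valuations of $\Qbar$ above distinct primes
$p_1,\ldots,p_r$, and let $A_i$ be a ring with
$p_i\calO_{v_i}\subseteq A_i\subseteq\calO_{v_i}$. If a variety $X$ has a point
over $\Zbar$ and a point over each $A_i$, then it has a point over
$\Zbar\cap A_1\cap\cdots\cap A_r$.
\end{corollary}

\begin{proof}
This is clear if $X\subseteq\Aff^m$ is a single point. Otherwise choose
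$x_i\in X(A_i)$. The ball $x_i+p_i\calO_{v_i}^m$ lies in $A_i^m$, and it
contains a smooth point of $X$. Indeed, take an irreducible curve in $X$
through $x_i$ that meets the smooth locus; by the implicit function theorem,
its normalization has no isolated points in the $v_i$-topology. So we may
assume that every $x_i$ is smooth.

Let $L$ be a number field over which $X$ and the $x_i$ are defined, and let
$w_i$ be the place of $L$ below $v_i$. Apply Theorem~\ref{thm:MB} with
$S=\Sigma=\{w_1,\ldots,w_r\}$, taking for $\Omega_{w_i}$ the set of smooth
points of $X(L_{w_i})$ congruent to $x_i$ modulo $p_i$. The resulting point $x$
is integral above $\Sigma$ as well as away from it, so $x\in X(\Zbar)$. The
restriction of $v_i$ to $L(x)$ comes from an embedding into $L_{w_i}$, so
$x\in x_i+p_i\calO_{v_i}^m\subseteq A_i^m$.
\end{proof}

\section{Examples of rings with a local-global principle}
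\label{sec:construction}

\subsection{Storing one bit at one place}

We begin with the building block of the construction.

\begin{notation}
\label{not:local}
Let $p$ be a prime, $v$ a computable valuation of $\Qbar$ with $v(p)=1$, and
$\pi$ a square root of $p$. For a finite $\F_p$-subspace $V$ of $\Fbar_p$, put
\[
A(V)=\{a+\pi y: a\in\Z,\ y\in\calO_v,\ \bar y\in V\}.
\]
In particular $A(0)=\Z+\pi\mm_v$, and $A(0)\subseteq A(V)$.

Let $n\geq1$. Write the norm from $\F_{p^n}$ to $\F_p$ as a form $\bar N$ in
$n$ variables, using a basis whose first element is $1$. Lift it to a form
$N\in\Z[x_1,\ldots,x_n]$ of degree $n$ in which $x_1^n$ has coefficient $1$.
Set
\[
g=N^2-p^n,\qquad Y=\{x\in\Qbar^{\,n}:N(x)=\pi^n\},\qquad
T=\{\xi\in\Fbar_p^{\,n}:\bar N(\xi)=1\}.
\]
For $\xi\in T$, let $V_\xi$ be the $\F_p$-span of the coordinates of $\xi$.
\end{notation}

The next proposition is proved in \S\ref{sec:local}.

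\begin{prop}
\label{prop:local}
With this notation the following statements hold.
\begin{enumerate}
\item Each $A(V)$ is a ring with $p\calO_v\subseteq A(V)\subseteq\calO_v$. It
contains every $x\in\Zbar$ such that $p$ splits completely in $\Q(x)$.
\item It is decidable, uniformly in all the data, whether a variety has a point
over $A(V)$.
\item The set $Y$ is a variety containing $(\pi,0,\ldots,0)$, and $g$ vanishes
on $Y$.
\item The polynomial $g$ has no zero in $A(0)^n$, but $Y$ has a point over
$A(V_\xi)$ for every $\xi\in T$.
\item Suppose that finitely many varieties are given, each lying in an affine
space of dimension less than $n$ and having no point over $A(0)$. Then for some
$\xi\in T$, none of them has a point over $A(V_\xi)$.
\end{enumerate}
\end{prop}

\subsection{The construction of the rings $R_\tau$}

Fix a computable bijection $k\mapsto(n_k,e_k)$ from $\N$ to
$\Z_{>0}\times\N$. We will choose odd primes $p_0,p_1,\ldots$ in stages. As
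soon as $p_k$ is known, we fix the objects of Notation~\ref{not:local} for
$p=p_k$ and $n=n_k$, and give each of them the subscript $k$. We then define
rings $A_{k,t}$ for $t\in\N\cup\{\infty\}$. Put $A_{k,\infty}=A_k(0)$. For
$t\in\N$ put $A_{k,t}=A_k(V_\xi)$, where $\xi\in T_k$ is chosen so that
\begin{equation}
\label{eq:hide}
X_j(A_{k,t})=\emptyset\iff X_j(A_{k,\infty})=\emptyset
\qquad\text{whenever } j\leq t \text{ and } m_j<n_k .
\end{equation}
Such a $\xi$ exists by Proposition~\ref{prop:local}(5), and by (2) a search
will find one. The reader may think of $A_{k,t}$ as the local ring that results
if the $k$-th bit is switched on at time $t$.

Along with the primes we build a set $F\subseteq\Zbar$ of \emph{protected}
elements. It starts out empty and is finite at each stage. At the beginning of
stage $s\geq0$ the primes $p_k$ with $k<s$ have been chosen, and we take three
steps.

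\begin{itemize}
\item[(a)] If $X_s(\Zbar)\neq\emptyset$, find a point of $X_s(\Zbar)$ and put
its coordinates into $F$.
\item[(b)] Consider in turn each $j\leq s$ and each tuple $(t_k)_{k<s}$ with
entries in $\{0,\ldots,s,\infty\}$. If $X_j$ has a point over $\Zbar$ and over
$A_{k,t_k}$ for every $k<s$, find a point of $X_j$ over
$\Zbar\cap\bigcap_{k<s}A_{k,t_k}$ and put its coordinates into $F$.
\item[(c)] Choose an odd prime $p_s\equiv1\pmod{p_0\cdots p_{s-1}}$ that splits
completely in the number field $\Q(F)$. Then put $\pi_s$ into $F$.
\end{itemize}

The tests in (a) and (b) are effective by Theorem~\ref{thm:classical}(2) and
Proposition~\ref{prop:local}(2). The searches in (b) succeed by
Corollary~\ref{cor:LGP}. The search in (c) succeeds because infinitely many
primes split completely in the field obtained from $\Q(F)$ by adjoining the
roots of unity of order $p_0\cdots p_{s-1}$. Thus the whole construction is
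computable. By (c) and Proposition~\ref{prop:local}(1), it has the following
property.

\medskip
\noindent$(*)$\quad An element that is in $F$ when $p_s$ is chosen lies in
$A_{k,\infty}$ for every $k\geq s$.
\medskip

\begin{definition}
For an arbitrary function $\tau\colon\N\to\N\cup\{\infty\}$, let
\[
R_\tau=\Zbar\cap\bigcap_{k\in\N}A_{k,\tau(k)}.
\]
\end{definition}

\subsection{Analyzing the equations solvable in $R_\tau$}

Although $R_\tau$ is defined by infinitely many local conditions, only finitely
many of them matter for any one variety, and we know in advance which ones.

\begin{prop}
\label{prop:equivalence}
For every $\tau$ and $j$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $X_j$ has a point over $R_\tau$;
\item[(ii)] $X_j$ has a point over $\Zbar$, and a point over $A_{k,\tau(k)}$
for every $k$;
\item[(iii)] $X_j$ has a point over $\Zbar$, and a point over $A_{k,\tau(k)}$
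for every $k<j$.
\end{itemize}
\end{prop}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs an argument. Assume (iii). A point of $X_j$
was protected in step (a) of stage $j$, so $(*)$ gives
$X_j(A_{k,\infty})\neq\emptyset$ for all $k\geq j$. Choose $s\geq j$ at least
as large as every finite value $\tau(k)$ with $k<j$. Put $t_k=\tau(k)$ for
$k<j$, and $t_k=\infty$ for $j\leq k<s$. This tuple passes the test for $X_j$
in step (b) of stage $s$, so a point $x$ of $X_j(\Zbar)$ is found and protected
there. For $k<s$ its coordinates lie in $A_{k,t_k}\subseteq A_{k,\tau(k)}$. For
$k\geq s$ they lie in $A_{k,\infty}\subseteq A_{k,\tau(k)}$, by $(*)$. Hence
$x\in X_j(R_\tau)$.
\end{proof}

\begin{corollary}
\label{cor:ce}
The fraction field of $R_\tau$ is $\Qbar$. If the set
$\{(k,t)\in\N^2:\tau(k)=t\}$ is c.e., then $R_\tau$ is c.e.
\end{corollary}

\begin{proof}
Given $x\in\Zbar$, compute $j$ with $X_j=\{x\}$. By $(*)$, we have
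$x\in A_{k,\infty}$ for all $k\geq j$. Hence $p_0\cdots p_{j-1}x\in R_\tau$,
which proves the first claim. Moreover, $x\in R_\tau$ if and only if for each
$k<j$, either $x\in A_{k,\infty}$, or there is a $t\in\N$ with $\tau(k)=t$ and
$x\in A_{k,t}$. This proves the second.
\end{proof}

\begin{prop}
\label{prop:coding}
The polynomial $g_k\in\Z[x_1,\ldots,x_{n_k}]$ has a zero over $R_\tau$ if and
only if $\tau(k)\neq\infty$.
\end{prop}

\begin{proof}
If $\tau(k)=\infty$, then $R_\tau\subseteq A_k(0)$, and there is no zero by
Proposition~\ref{prop:local}(4). Suppose that $\tau(k)$ is finite. We check
condition (ii) of Proposition~\ref{prop:equivalence} for the variety $Y_k$. It
has a point over $A_{k,\tau(k)}$ by Proposition~\ref{prop:local}(4). It also
contains the point $(\pi_k,0,\ldots,0)$ over $\Zbar$, so it is enough to see
that $\pi_k\in A_{l,\infty}$ for all $l\neq k$. For $l>k$ this follows from
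$(*)$. For $l<k$ we have $p_k\equiv1\pmod{p_l}$, so the odd prime $p_l$ splits
in $\Q(\pi_k)$, and Proposition~\ref{prop:local}(1) applies. Thus $Y_k$ has a
point over $R_\tau$, and this point is a zero of $g_k$.
\end{proof}

\section{Rings $R$ such that $\HTP_n(R)\equiv_T B_1\oplus\cdots\oplus B_n$}
\label{sec:degrees}

\begin{theorem}
\label{thm:main}
Let $B_1,B_2,\ldots\subseteq\N$ be uniformly c.e.\ in $B_1$. There is a subring
$R$ of $\Zbar$, with fraction field $\Qbar$, such that
\[
\HTP_n(R)\equiv_T\HTP_n^*(R)\equiv_T B_1\oplus\cdots\oplus B_n
\]
uniformly in $n$. Consequently
$\HTP(R)\equiv_T\HTP^*(R)\equiv_T\bigoplus_nB_n$. If the sets $B_n$ are
uniformly c.e., then $R$ can be taken to be c.e., and hence computably
presentable.
\end{theorem}

\begin{proof}
Fix a program that enumerates $B=\{k:e_k\in B_{n_k}\}$ with an oracle for
$B_1$. If the $B_n$ are uniformly c.e., choose one that does not consult the
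oracle. Let $\tau(k)$ be the step at which $k$ is first listed, with
$\tau(k)=\infty$ for $k\notin B$, and put $R=R_\tau$.
Corollary~\ref{cor:ce} gives the claims about the fraction field and about
computable enumerability.

By Proposition~\ref{prop:coding}, we have $e_k\in B_{n_k}$ if and only if $g_k$
has a zero over $R$. The polynomial $g_k$ has $n_k$ unknowns and is computable
from $k$. Hence, uniformly in $n$,
\[
B_1\oplus\cdots\oplus B_n\leq_T\HTP_n(R)\leq_T\HTP_n^*(R).
\]

It remains to decide $\HTP_n^*(R)$ with an oracle for
$B_1\oplus\cdots\oplus B_n$. After splitting the zero set of a system into its
components, we must decide whether $X_j(R)\neq\emptyset$ for a given $j$ with
$m_j=n$. We use condition (iii) of Proposition~\ref{prop:equivalence}. Whether
$X_j(\Zbar)\neq\emptyset$ is decidable. For each $k<j$ we decide whether
$X_j(A_{k,\tau(k)})\neq\emptyset$ as follows.
\begin{itemize}
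\item[(1)] Suppose that $n_k\leq n$. The oracle tells us whether $k\in B$. If
not, then $\tau(k)=\infty$; if so, we find $\tau(k)$ by running the
enumeration. In both cases Proposition~\ref{prop:local}(2) gives the answer.
\item[(2)] Suppose that $n_k>n$. Run the enumeration through step $j$. If $k$
appears, we know $\tau(k)$ and proceed as before. Otherwise $\tau(k)>j$. Then
\eqref{eq:hide} shows that $X_j$ has a point over $A_{k,\tau(k)}$ if and only
if it has one over $A_{k,\infty}$, whether or not $\tau(k)$ is finite. The
latter condition is decidable.
\end{itemize}
This procedure is uniform in $n$.
\end{proof}

The hypotheses of the theorem cannot be weakened, so we obtain a
classification.

\begin{corollary}
\label{cor:classification}
Let $\mathbf d_1,\mathbf d_2,\ldots$ and $\mathbf d$ be Turing degrees. Say
that a sequence of sets $B_1,B_2,\ldots$ \emph{represents} them if
$B_1\oplus\cdots\oplus B_n$ has degree $\mathbf d_n$ for every $n$ and
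$\bigoplus_nB_n$ has degree $\mathbf d$.
\begin{enumerate}
\item These are the degrees of the sets $\HTP_n(R)$ and $\HTP(R)$ for some
computably presentable commutative ring $R$ if and only if they are represented
by a uniformly c.e.\ sequence.
\item They are the degrees of the sets $\HTP^*_n(R)$ and $\HTP^*(R)$ for some
subring $R$ of $\Qbar$ if and only if they are represented by a sequence that
is uniformly c.e.\ in its first term.
\end{enumerate}
In both cases $R$ can be taken to be a subring of $\Zbar$.
\end{corollary}

\begin{proof}
Sufficiency and the last assertion follow from Theorem~\ref{thm:main}. For
necessity in (1) take $B_n=\HTP_n(R)$, and in (2) take $B_n=\HTP_n^*(R)$. In
each case $B_n$ computes $B_1,\ldots,B_{n-1}$, and the $B_n$ are enumerated by
searching for solutions. In (2) this search needs an oracle for $R$, which
$B_1$ provides, since $a\in R$ if and only if $x-a$ has a zero in $R$.
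\end{proof}

\begin{corollary}
\label{cor:threshold}
For every $n\geq1$ and every c.e.\ degree $\mathbf d$, there is a computable
subring $R$ of $\Zbar$ such that $\HTP^*_n(R)$ is decidable, while
$\HTP_{n+1}(R)$ and $\HTP(R)$ have degree $\mathbf d$.
\end{corollary}

\begin{proof}
Let $B_{n+1}$ be a c.e.\ set of degree $\mathbf d$, and let the other $B_i$ be
empty. The ring given by Theorem~\ref{thm:main} is computable because
$\HTP^*_1(R)$ is decidable.
\end{proof}

For the next statement, a \emph{diophantine model of $\Z$} over $R$ is an
injection $\Z\to R^r$ under which $\Z$ and the graphs of its two operations
become projections of zero sets of systems with coefficients in $R$.

\begin{corollary}
\label{cor:nomodel}
There is a computable subring $R$ of $\Zbar$ such that $\HTP(R)$ is Turing
equivalent to the Halting Problem, while $\HTP_n^*(R)$ is decidable for every
$n$. This ring admits no diophantine model of $\Z$.
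\end{corollary}

\begin{proof}
Let $H\subseteq\Z_{>0}$ be a complete c.e.\ set. Apply Theorem~\ref{thm:main}
with $B_n=\{0\}$ for $n\in H$ and $B_n=\emptyset$ otherwise. Each
$B_1\oplus\cdots\oplus B_n$ is finite, and $\bigoplus_nB_n\equiv_TH$.

Suppose that $\iota\colon\Z\to R^r$ were a diophantine model. The image of the
graph of addition is c.e., so from $\iota(1)$ we could compute $\iota(a)$ for
every $a>0$. By \cite{Mat}, there is a polynomial $f$ such that $a\in H$ if and
only if $f(a,y_1,\ldots,y_l)=0$ is solvable in $\Z$. Translating this equation
through $\iota$ gives a system over $R$ that depends computably on $a$, through
the parameter $\iota(a)$, and has a number $n$ of unknowns independent of $a$.
Then $H\leq_T\HTP_n^*(R)$, a contradiction.
\end{proof}

\section{Computing with the local rings $A(V)$}
\label{sec:local}

In this section we prove Proposition~\ref{prop:local}. We keep
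Notation~\ref{not:local}, and start with a standard fact about reduction.

\begin{lemma}
\label{lem:reduction}
If $X\subseteq\Qbar^{\,m}$ is Zariski closed, then the image of $X(\calO_v)$ in
$\Fbar_p^{\,m}$ is Zariski closed.
\end{lemma}

\begin{proof}
Let $I\subseteq\calO_v[y_1,\ldots,y_m]$ be the ideal of polynomials vanishing
on $X$, and let $Z\subseteq\Fbar_p^{\,m}$ be the zero set of its reduction. The
image in question lies in $Z$. We show that it contains every $z\in Z$.

The ring $D=\calO_v[y_1,\ldots,y_m]/I$ is torsion-free, hence flat, over
$\calO_v$. The point $z$ defines a maximal ideal $\nn$ of $D$ above $\mm_v$. By
going-down there is a prime $\qq\subseteq\nn$ with $\qq\cap\calO_v=0$. Choose a
valuation ring of the fraction field of $D/\qq$ that dominates $(D/\qq)_\nn$.
It dominates $\calO_v$, so it defines a valued field extension of $(\Qbar,v)$.
In this extension the images of the $y_i$ form an integral point of $X$ that
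reduces to $z$. By Theorem~\ref{thm:classical}(1) there is such a point over
$\Qbar$.
\end{proof}

Over $\Fbar_p$ the form $\bar N$ is a product of $n$ linearly independent
linear forms. So $T$ is an irreducible hypersurface, isomorphic to a torus of
dimension $n-1$. It contains no line: on a line inside $T$ each of the $n$
linear forms would be nowhere zero, hence constant, contrary to their
independence.

\begin{lemma}
\label{lem:generic}
Let $X\subseteq\Aff^m$ be a variety with $m<n$ and $X(A(0))=\emptyset$. Then
the set of $\xi\in T$ with $X(A(V_\xi))\neq\emptyset$ lies in a proper closed
subset of $T$.
\end{lemma}

\begin{proof}
Since $p\in\pi\mm_v$, the integer $a$ in the definition of $A(V)$ can always be
taken between $0$ and $p-1$. For $a\in\{0,\ldots,p-1\}^m$, let
\[
Z_a=\{\bar y: y\in\calO_v^m,\ a+\pi y\in X\}\subseteq\Fbar_p^{\,m}.
\]
This set is closed by Lemma~\ref{lem:reduction}, and $X$ has a point over
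$A(V)$ if and only if some $Z_a$ meets $V^m$. In particular, no $Z_a$ contains
$0$.

The elements of $V_\xi^m$ are the vectors $M\xi$, where $M$ is an $m\times n$
matrix over $\F_p$. So the set in the statement is the union of the finitely
many closed sets $T\cap M^{-1}(Z_a)$. As $T$ is irreducible, it suffices to
show that $T\not\subseteq M^{-1}(Z_a)$ for each $a$ and $M$.

Suppose that $T\subseteq M^{-1}(Z_a)$. Since $m<n$, the kernel of $M$ in
$\Fbar_p^{\,n}$ contains a line $\ell$ through the origin. The closure of
$T+\ell$ is irreducible, contains $T$, and lies in $M^{-1}(Z_a)$, which omits
$0$. It therefore has dimension $n-1$ and equals $T$. But then $T$ contains a
line, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(1) The set $A(V)$ is an additive group containing $1$, and
\[
(a+\pi y)(b+\pi z)=ab+\pi(az+by+\pi yz),
\]
where the last bracket has residue $a\bar z+b\bar y\in V$. So $A(V)$ is a ring,
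and it contains $\pi\mm_v\supseteq p\calO_v$. If $x\in\Zbar$ and $p$ splits
completely in $\Q(x)$, then the completion of $\Q(x)$ at $v$ is $\Q_p$, so
$x\in\Z+p\calO_v$.

(2) If $V$ is given by lifts $y_1,\ldots,y_r\in\calO_v$ of its elements, then
$A(V)$ is the union of the balls $a+\pi y_i+\pi\mm_v$ with $0\leq a<p$ and
$1\leq i\leq r$. So Theorem~\ref{thm:classical}(1) applies.

(3) Only irreducibility needs proof. The form $N$ is squarefree over $\Qbar$,
since by Gauss's lemma over $\calO_v$ a repeated factor would give a repeated
factor of $\bar N$. Hence $\pi^nz^n-N$ is irreducible, by Eisenstein's
criterion as a polynomial in $z$. Its dehomogenization $\pi^n-N$ is then
irreducible as well.

(4) Suppose that $x\in A(0)^n$ and $N(x)^2=p^n$. Then $\bar x\in\F_p^n$ and
$\bar N(\bar x)=0$, so $\bar x=0$. Thus every coordinate of $x$ lies in
$\pi\mm_v$. This gives $v(N(x))>n/2$, a contradiction.

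Now let $\xi\in T$, and lift it to $y\in\calO_v^n$. The polynomial $z^n-N(y)$
splits over $\calO_v$, and its reduction $z^n-1$ has the root $1$. So there is
a $u\in1+\mm_v$ with $u^n=N(y)$. The point $\pi y/u$ lies on $Y$ and has its
coordinates in $A(V_\xi)$.

(5) This follows from Lemma~\ref{lem:generic}, since $T$ is not a finite union
of proper closed subsets.
\end{proof}

\section{Algebraic Fields}
\label{sec:fields}

For a subfield $K$ of $\Qbar$, write $\calO_K=K\cap\Zbar$. It is easy to make
$\HTP(K)$ compute a given set by coding that set into the square roots that $K$
contains. Here we require $K$ to be computable, so that equations in one
unknown carry no information, and we determine the degree exactly.

\begin{theorem}
\label{thm:fields}
For every c.e.\ set $B$ there is a computable subfield $K$ of $\Qbar$ such
that, for $R=K$ and for $R=\calO_K$,
\[
B\leq_T\HTP_2(R)\qquad\text{and}\qquad\HTP^*(R)\leq_TB.
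\]
Hence $\HTP(R)$, and $\HTP_n(R)$ for every $n\geq2$, are Turing equivalent to
$B$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Adjoining points}

Let $X$ be a variety defined over a number field $L$, and let $p$ split
completely in $L$. Call $X$ \emph{soluble at $p$} if, under every embedding
$L\to\Q_p$, it has a smooth point over $\Q_p$. Call it \emph{integrally soluble
at $p$} if these points can be taken with coordinates in $\Z_p$. Neither notion
depends on the choice of such an $L$. Both are decidable by
Theorem~\ref{thm:classical}(3), since the embeddings correspond to the roots in
$\Q_p$ of a single polynomial.

\begin{lemma}
\label{lem:adjoin}
Let $X$ be a variety of positive dimension defined over a number field $L$, let
$M/L$ be a finite Galois extension, and let $P$ be a finite set of primes that
split completely in $L$. Suppose that $X$ is soluble at every $p\in P$. Then
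$X$ has a smooth point over a finite extension $L'$ of $L$ such that
$L'\cap M=L$ and every $p\in P$ splits completely in $L'$. If
$X(\Zbar)\neq\emptyset$ and $X$ is integrally soluble at every $p\in P$, the
point can be taken over $\calO_{L'}$.
\end{lemma}

\begin{proof}
By the Lang--Weil estimate and Hensel's lemma, $X$ has a smooth point with
integral coordinates over $L_w$ for almost all places $w$. By Chebotarev's
theorem we can choose finitely many such places, unramified in $M$ and not
above $P$, whose Frobenius classes exhaust $\operatorname{Gal}(M/L)$. Let
$\Sigma$ consist of these and of the places above $P$. Apply
Theorem~\ref{thm:MB}, with $\Omega_w$ the set of all smooth points and $S$
large enough, and put $L'=L(x)$. For the integral statement, take instead
$S=\Sigma$ and let $\Omega_w$ be the set of smooth points with integral
coordinates. Every place of $\Sigma$ splits completely in $L'$, and so in
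$L'\cap M$. Hence every element of $\operatorname{Gal}(M/L)$ fixes $L'\cap M$.
\end{proof}

\subsection{The construction of the field $K$}

Fix a computable enumeration of $B$. We build increasing sequences of number
fields $K_s\subseteq M_s$, with $M_s$ Galois over $\Q$, and odd primes
$q_0,q_1,\ldots$. Start with $K_0=M_0=\Q$. At stage $s$, the prime $q_k$ is
\emph{active} if $k<s$ and $k$ has not been listed in $B$ within $s$ steps. We
keep every active prime completely split in $K_s$. Stage $s$ has three steps.

\begin{itemize}
\item[(a)] Consider the varieties $X_j$ with $j\leq s$ that have positive
dimension, are defined over $K_s$, and are soluble at all active primes. Find a
finite extension $K_{s+1}$ of $K_s$ over which each of them has a smooth point,
such that $K_{s+1}\cap M_s=K_s$ and the active primes split completely in
$K_{s+1}$. Require the point to be integral whenever $X_j(\Zbar)\neq\emptyset$
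and $X_j$ is integrally soluble at all active primes.
\item[(b)] Choose a smooth point $y_s$ of $X_s$. Let $M_{s+1}$ be a Galois
number field containing $M_s$, $K_{s+1}$, a field of definition of $X_s$, the
coordinates of $y_s$, and $\sqrt{q_k}$ for all $k<s$.
\item[(c)] Choose an odd prime $q_s\equiv1\pmod{q_0\cdots q_{s-1}}$ that splits
completely in $M_{s+1}$ and above which $y_0,\ldots,y_s$ are integral.
\end{itemize}

The field in (a) exists: apply Lemma~\ref{lem:adjoin} to the varieties one
after another, each time with $L$ the field reached so far and $M=LM_s$. So a
search will find it. Put $K=\bigcup_sK_s$. By induction on $t$ we have
$K_t\cap M_s=K_s$ for all $t\geq s$, and therefore
\begin{equation}
\label{eq:intersect}
K\cap M_s=K_s.
\end{equation}
The one-point varieties occur among the $X_s$, so $\bigcup_sM_s=\Qbar$. Thus
\eqref{eq:intersect} shows that $K$ is computable. If $k\notin B$, then $q_k$
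splits completely in every $K_s$.

\subsection{Turing reducibility between $B$ and Hilbert's Tenth Problem}

\begin{prop}
\label{prop:fieldLGP}
Suppose that $X_j$ has positive dimension and is defined over $K$.
\begin{enumerate}
\item It has a smooth point over $K$ if and only if it is soluble at $q_k$ for
every $k<j$ with $k\notin B$.
\item It has a smooth point over $\calO_K$ if and only if
$X_j(\Zbar)\neq\emptyset$ and it is integrally soluble at $q_k$ for every $k<j$
with $k\notin B$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are necessary, because a point over $K$ is defined over some
$K_s$, in which these primes split completely. Conversely, $X_j$ is defined
over $K\cap M_{j+1}=K_{j+1}$, and the point $y_j$ shows that it is integrally
soluble at $q_k$ for all $k\geq j$. Take $s>j$ so large that all elements of
$B$ below $j$ have been listed within $s$ steps. Under the stated conditions,
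$X_j$ is soluble, respectively integrally soluble, at every prime active at
stage $s$. It therefore receives the required point in step (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $a_k$ be a quadratic nonresidue modulo $q_k$, and consider the smooth conic
\[
x^2-a_ky^2=q_k.
\]
It has no point over $\Q_{q_k}$, since nonzero values of the left side have
even valuation. So it has no point over $K$ if $k\notin B$. On the other hand,
it has the point $(\sqrt{q_k},0)$ over $\Zbar$. For $l\neq k$ the prime $q_l$
splits in $\Q(\sqrt{q_k})$, by the congruence in (c) if $l<k$, and by (b) and
(c) if $l>k$. So the conic is integrally soluble at every $q_l$ with $l\neq k$.
If $k\in B$, Proposition~\ref{prop:fieldLGP} gives it a point over $\calO_K$.
Hence $B\leq_T\HTP_2(R)$ for both rings $R$.

For the other reduction, we decide with an oracle for $B$ whether
$X_j(R)\neq\emptyset$, by recursion on $\dim X_j$. In dimension $0$ this is the
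membership problem for $R$, which is decidable. Assume that $\dim X_j>0$.

Suppose first that $X_j$ is defined over $K_{j+1}$. Then
Proposition~\ref{prop:fieldLGP} and the oracle tell us whether it has a smooth
point over $R$. The components of its singular locus are handled by the
recursion.

Otherwise, we can find $\sigma\in\operatorname{Gal}(M_{j+1}/K_{j+1})$ with
$\sigma X_j\neq X_j$. By \eqref{eq:intersect}, $\sigma$ extends to an
automorphism of $\Qbar$ that fixes $K$. So every point of $X_j(R)$ lies in
$X_j\cap\sigma X_j$, and the recursion applies to the components of this
intersection. Thus $\HTP^*(R)\leq_TB$.
\end{proof}

In these fields all the information is visible in two unknowns. We do not know
how to hide it for longer without using non-maximal orders.

\begin{question}
Is there, for every $n$, a computable subfield $K$ of $\Qbar$ for which
$\HTP_n(K)$ is decidable and $\HTP_{n+1}(K)$ is not?
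\end{question}

\end{document}
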